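\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\e}{\varepsilon}

\title{A short proof of the characterization of closed forms\\
by Trotter's product formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matolcsi proved that Trotter's product formula for a $C_0$-semigroup on a
Hilbert space converges for all orthogonal projections exactly when the
semigroup comes from a closed sectorial form, and for all bounded projections
exactly when the generator is bounded. We give a short proof. Sectoriality is
obtained from one application of Baire's theorem, and boundedness from
Bernoulli's inequality and the uniform boundedness principle. No renorming and
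no inductive construction is needed.
\end{abstract}

\section{Introduction}

Throughout, $H\ne\{0\}$ is a complex Hilbert space, with scalar product linear
in the first variable, and $A$ generates a $C_0$-semigroup $e^{tA}$ on $H$.
Given a bounded projection $P$, we ask whether the limit
\begin{equation}\label{pro}
\lim_{n\to\infty}\bigl(e^{\frac tnA}P\bigr)^nx
\end{equation}
exists. For orthogonal $P$, Kato \cite{Ka78} gave a positive answer when $-A$ is
non-negative and self-adjoint. An argument of Simon, in the Addendum to that
paper, extends this to closed sectorial forms (with arbitrary real vertex).
Matolcsi and Shvidkoy \cite{MS} treated bounded generators, and showed that in
general the limit can fail to exist even for $P$ of rank one. The positive
results are summarized as follows.

\begin{theorem}[\cite{Ka78,MS}]\label{known}
Among the conditions
\begin{itemize}
\item[\rm(i)] $A$ is bounded,
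\item[\rm(ii)] $-A$ is the operator associated with a densely defined, closed,
sectorial form,
\item[\rm(iii)] the limit \eqref{pro} exists for every bounded projection $P$,
every $x\in H$ and every $t>0$,
\item[\rm(iv)] the limit \eqref{pro} exists for every orthogonal projection $P$,
every $x\in H$ and every $t>0$,
\end{itemize}
{\rm(i)} implies {\rm(iii)}, and {\rm(ii)} implies {\rm(iv)}.
\end{theorem}

Matolcsi \cite[Theorem 3]{Ma03} quoted these two implications and proved both
converses. His proof first builds, for unbounded $A$, an equivalent scalar
product in which the semigroup is not quasi-contractive. Two inductions on
nested balls then produce a projection for which \eqref{pro} diverges, one in
the non-quasi-contractive case and one in the quasi-contractive case. In
\cite{Ma04} he proved (iii)$\Rightarrow$(i) in Banach spaces without renorming,
again by an induction on nested balls. We know of no other proof of
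(iv)$\Rightarrow$(ii).

In Section \ref{main} we prove both converses directly. We keep two ideas from
\cite{Ma03,Ma04}. One is to test \eqref{pro} on projections of rank one, for
which it can be computed. The other is to shift $(Ax,x)$ to the right, or
vertically by $\pi$, by adding to $x$ a small vector with a suitable phase. The
simplification has two sources. For (iii)$\Rightarrow$(i), Bernoulli's
inequality makes the problem linear. For (iv)$\Rightarrow$(ii), we apply Baire's
classical argument on pointwise limits of continuous functions to a set on which
the limit stays away from zero. After that a single perturbation suffices,
whether or not the semigroup is quasi-contractive. Section \ref{main} is the
whole replacement for the argument of \cite{Ma03}. So that no product formula
has to be quoted, we also prove Theorem \ref{known} in an appendix.

\section{Main Result}\label{main}

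We begin with a criterion for the numerical range of an operator to lie in a
sector. It does not involve semigroups. Let $S$ be the unit sphere of $H$.

\begin{theorem}\label{sector}
Let $A$ be a densely defined linear operator in $H$. Suppose that continuous
functions $f_n\colon S\to\C$ converge pointwise on $S$ to a function $f$, and
that $f(x)=e^{(Ax,x)}$ for $x\in S\cap D(A)$. Then there is a $k>0$ such that
\begin{equation}\label{sec}
|\im (Ax,x)|\le k\bigl(k-\re (Ax,x)\bigr)\qquad\text{for all }x\in S\cap D(A).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1.} Fix $c>0$ so small that
$$G:=\{x\in S\cap D(A): |f(x)|>c\}$$
is non-empty. Its closure $\overline G\subset S$ is a complete metric space,
and it is the union of the closed sets
$$\{x\in\overline G: |f_n(x)-f_N(x)|\le c/3\ \text{ for all }n\ge N\},
\qquad N=1,2,\dots$$
By Baire's theorem one of them has non-empty interior in $\overline G$, and this
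interior contains a point $u\in G$. For the corresponding $N$ and all $x\in G$
close enough to $u$,
\begin{equation}\label{near}
|f(x)-f(u)|\le \tfrac23c+|f_N(x)-f_N(u)|<c<|f(u)|.
\end{equation}

\emph{Step 2.} Suppose that \eqref{sec} fails for every $k=1,2,\dots$ Then there
are $v_k\in S\cap D(A)$ such that $z_k:=(Av_k,v_k)$ satisfies
$|z_k|>k(k-\re z_k)$. It follows that $(k+1)|z_k|>k^2$ and $\re z_k>-|z_k|/k$.
Hence $|z_k|\to\infty$ and, along a subsequence, $z_k/|z_k|\to w$ with $|w|=1$
and $\re w\ge0$. Put $\zeta:=\rho w$, where $\rho:=\pi/|\im w|$ if $w\ne1$, and
$\rho:=2$ if $w=1$. For $s\ge0$ the number $e^{\zeta+s}$ is real; it is at most
$-1$ in the first case and at least $e^2$ in the second. Thus
\begin{equation}\label{far}
\re\zeta\ge0,\qquad |e^{\zeta+s}-1|\ge2\quad\text{for all }s\ge0.
\end{equation}

Let $y_k:=\theta_k(\rho/|z_k|)^{1/2}v_k$, where $|\theta_k|=1$ is chosen so that
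$(Ay_k,u)$ is real and non-negative. Then $y_k\to0$ and $(Ay_k,y_k)\to\zeta$.
The unit vectors $x_k:=(u+y_k)/\|u+y_k\|$ lie in $D(A)$, tend to $u$, and satisfy
\begin{align*}
(Ax_k,x_k)&=\frac{(Au,u)+(Au,y_k)+(Ay_k,y_k)}{\|u+y_k\|^2}
+\frac{(Ay_k,u)}{\|u+y_k\|^2}\\
&=(Au,u)+\zeta+\e_k+s_k,
\end{align*}
where $\e_k\to0$ and $s_k\ge0$ is the second fraction. Therefore
$f(x_k)=f(u)e^{\zeta+s_k+\e_k}$. In particular
$|f(x_k)|\ge|f(u)|e^{-|\e_k|}>c$ for large $k$, so $x_k\in G$ and \eqref{near}
applies. It gives $|e^{\zeta+s_k}-e^{-\e_k}|<|e^{-\e_k}|$, whence
$$|e^{\zeta+s_k}-1|<|e^{-\e_k}|+|e^{-\e_k}-1|\longrightarrow1 .$$
This contradicts \eqref{far}.
\end{proof}

We can now prove Matolcsi's theorem.

\begin{theorem}\label{thm}
Let $A$ generate a $C_0$-semigroup on $H$, and let {\rm(i)--(iv)} be the
conditions of Theorem \ref{known}. Then {\rm(i)}$\Leftrightarrow${\rm(iii)} and
{\rm(ii)}$\Leftrightarrow${\rm(iv)}.
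\end{theorem}

\begin{proof}
By Theorem \ref{known}, only the two converses remain. Put
$A_n:=n(e^{\frac1nA}-I)$, so that $A_nx\to Ax$ for $x\in D(A)$. If $(u,v)=1$,
then $Px:=(x,v)u$ is a bounded projection, which is orthogonal when $u=v$. Since
$(e^{\frac1nA}P)^nu=(e^{\frac1nA}u,v)^{n-1}e^{\frac1nA}u$, we have
\begin{equation}\label{one}
\bigl((e^{\frac1nA}P)^nu,\,v\bigr)=\Bigl(1+\frac{(A_nu,v)}n\Bigr)^n .
\end{equation}

(iv)$\Rightarrow$(ii). The functions $f_n(x):=(1+(A_nx,x)/n)^n$ are continuous
on $S$. They converge pointwise by (iv) and \eqref{one}, and the limit is
$e^{(Ax,x)}$ when $x\in D(A)$. By Theorem \ref{sector}, the numerical range of
$-A$ lies in the sector with vertex $-k$ and half-angle $\arctan k$. As $A$ is a
generator, all large real numbers belong to its resolvent set, so $-A$ is
m-sectorial. Every m-sectorial operator is associated with a densely defined,
closed, sectorial form \cite[Theorem VI.2.7]{Ka}, and (ii) follows.

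(iii)$\Rightarrow$(i). Bernoulli's inequality $r^n\ge1+n(r-1)$, valid for
$r\ge0$, shows that $|1+z/n|^n\ge1+\re z$ for all $z\in\C$. By (iii) the
sequence \eqref{one} is bounded. Hence
$$\sup_n\,\re (A_nu,v)<\infty\qquad\text{whenever }(u,v)=1 .$$
Fix $v\neq0$ and, by density, choose $u_0\in D(A)$ with $(u_0,v)=1$. Every
$x\in H$ can be written as $u+\lambda u_0$ with $(u,v)=1$: take
$\lambda=(x,v)-1$. Since $(A_nu_0,v)$ converges, $\re(A_nx,v)$ is bounded above.
Applying this to $\pm x$ and $\pm ix$, we see that $(A_nx,v)$ is bounded, for
all $x$ and $v$. The uniform boundedness principle, used twice, gives
$C:=\sup_n\|A_n\|<\infty$. So $\|Ax\|\le C\|x\|$ on $D(A)$. As $A$ is closed and
densely defined, it is a bounded operator on $H$.
\end{proof}

The proof of (iii)$\Rightarrow$(i) used only the boundedness of the sequences
\eqref{one}. With a functional in place of $(\,\cdot\,,v)$ it works in any
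complex Banach space, and so also gives the converse proved in \cite{Ma04}. The
renorming theorem \cite[Theorem 2]{Ma03} follows too, by the reasoning of
\cite{Ma04}. Indeed, a bounded projection $P$ is orthogonal for the equivalent
scalar product $(Px,Py)+(x-Px,y-Py)$. If the semigroup is quasi-contractive for
every equivalent scalar product, then all the sequences \eqref{one} are
therefore bounded, and so is $A$.

\section*{Appendix: proof of Theorem \ref{known}}

We claim no novelty here. The passage from symmetric to sectorial forms is
Simon's \cite[Addendum]{Ka78}; for the holomorphic dependence compare
\cite{VV}. Replacing $A$ by $tA$, we take $t=1$. Let $F_n$ be the operator
$Pe^{\frac1nA}$ acting on $PH$. Since
$(e^{\frac1nA}P)^n=e^{\frac1nA}F_n^{n-1}P$, the limit \eqref{pro} exists as soon
as $F_n^{n-1}$ converges strongly.

\medskip
(i)$\Rightarrow$(iii). With $L:=PA|_{PH}$ we have $F_n=I+L/n+O(n^{-2})$ in norm.
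The logarithmic series gives $F_n=\exp(L/n+O(n^{-2}))$ for large $n$, so
$F_n^{n-1}\to e^L$.

\medskip
(ii)$\Rightarrow$(iv). Let $P$ be orthogonal, and suppose first that
$A=A^*\le0$. Then $0\le F_n\le I$. The operators $S_n:=n(I-F_n)$ increase with
$n$, because $n(1-e^{-\lambda/n})$ does for $\lambda\ge0$. Hence the positive
contractions $R_n:=(I+S_n)^{-1}$ decrease, and converge strongly to some $R$.
The function $g(r):=e^{1-1/r}$, $g(0):=0$, is a uniform limit of polynomials on
$[0,1]$, so $e^{-S_n}=g(R_n)\to g(R)$ strongly. Moreover,
$$\|F_n^{n-1}-e^{-S_n}\|\le\sup_{0\le s\le n}
\bigl|(1-s/n)^{n-1}-e^{-s}\bigr|\longrightarrow0,$$
since the convergence is locally uniform in $s$ and both terms lie in
$[0,e^{-s/2}]$ for $n\ge2$. This settles the self-adjoint case.

In general, write the form of $-A$ as $a=b+ic$, with $b$ and $c$ symmetric forms
on $V:=D(a)$. Subtracting a constant from $A$ only multiplies \eqref{pro} by a
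constant. We may thus assume that $b(x,x)\ge\|x\|^2$ and $|c(x,x)|\le Mb(x,x)$
for some $M>0$. Since $a$ is closed, $(V,b)$ is a Hilbert space. For $z$ in the
strip $\Omega:=\{z:|\re z|<1/M\}$, the form $a_z:=b+zc$ is bounded on $V$ and
satisfies $\re a_z(x,x)\ge(1-M|\re z|)\,b(x,x)$. It is therefore closed and
sectorial, and its operator $B_z$ gives a contraction semigroup $e^{-sB_z}$.
Note that $B_i=-A$, and that $B_z=B_z^*\ge0$ for real $z$.

We use Vitali's theorem \cite[Theorem A.5]{ABHN}: if a bounded sequence of
holomorphic functions from $\Omega$ to a Banach space converges on a set with an
accumulation point in $\Omega$, then it converges on all of $\Omega$, and the
limit is holomorphic. For $h>0$, the map $x\mapsto(x,\cdot)+h\,a_z(x,\cdot)$
from $V$ to its antidual is affine in $z$, and invertible by the Lax--Milgram
lemma. Its inverse restricted to $H$ is $(I+hB_z)^{-1}$, which is thus
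holomorphic in $z$. By Vitali's theorem, the strong limit
$e^{-sB_z}=\lim_m(I+\frac smB_z)^{-m}$ is strongly holomorphic, hence
holomorphic in norm. Consequently the functions
$z\mapsto(e^{-\frac1nB_z}P)^nx$ are holomorphic on $\Omega$ and bounded by
$\|x\|$. They converge for real $z$ by the self-adjoint case. By Vitali's
theorem they converge at $z=i$. \qed

\end{document}
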